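\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\EE{\mathcal E}
\newcommand\dx{\,dx}
\newcommand\dt{\,dt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{NLS ground states on graphs by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adami, Serra and Tilli found a topological condition on a metric graph under
which the subcritical NLS energy has no ground state, apart from an explicit
family of exceptions. We give a short proof of their theorem, including the
classification of the exceptions. It rests on one identity, obtained by
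completing a square on each edge. It needs no rearrangements, no construction of
paths in the graph, and no prior solution of the problem on the real line. We
also recover their results for the line with a pendant.
\end{abstract}

\noindent{\small AMS Subject Classification: 35R02, 35Q55, 49J40.}
\smallskip

\noindent{\small Keywords: metric graphs, ground states, solitons, nonlinear
Schr\"odinger equation.}

\section{Introduction}

This note concerns the minimization of the energy
\begin{equation}\label{energy}
E(u,\G)=\frac12\int_\G|u'|^2\dx-\frac1p\int_\G|u|^p\dx,\qquad 2<p<6,
\end{equation}
over the functions of given mass
\begin{equation}\label{mass}
\int_\G|u|^2\dx=\mu>0
\end{equation}
on a connected, non-compact metric graph $\G$. Minimizers are called
\emph{ground states}. On the real line they are, up to sign, the translates of
the soliton $\phi_\mu$.

The main theorem of Adami, Serra and Tilli \cite{AST} deals with graphs in which
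no vertex can be cut off from infinity by deleting a single edge (condition (H)
below). On such a graph the infimum of the energy is $E(\phi_\mu,\R)$, and it is
attained only if $\G$ is a line with finitely many pairs of opposite points glued
together.

The proof in \cite{AST} has three ingredients. The first is a combinatorial
lemma, by which every point lies on a trail joining two vertices at infinity. The
second is the P\'olya--Szeg\H{o} inequality on graphs, with its equality case,
which goes back to Friedlander \cite{F}. The third is the classical theorem that
solitons are the ground states on $\R$. The later accounts known to us follow
the same scheme: see the survey \cite{survey}, and \cite{DDGS} for the action
functional. The recent paper \cite{CN} quotes the theorem from
\cite{AST,survey}; it also compares $\G$ with $\R$ by unfolding a trail, which
still relies on the first and third ingredients.

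The proof given here uses none of the three. If $u\ge0$ has maximum $M$, adding
$\mu M^{p-2}/p$ to its energy turns the integrand into a sum of two squares.
Completing the square and integrating edge by edge, one finds
\[
E(u,\G)=h_\mu(M)+\frac12\int_\G\bigl(u'+f_M(u)\bigr)^2\dx
+\int_0^M\bigl(n(t)-2\bigr)f_M(t)\dt .
\]
Here $f_M\ge0$ is explicit, $h_\mu$ is a difference of two powers with minimum
value $E(\phi_\mu,\R)$, and $n(t)$ counts the edges leaving the set of vertices
where $u>t$. Condition (H) gives $n\ge2$ at once, so no function does better
than the soliton. Equality forces a first-order equation on each edge together
with $n\equiv2$, and this determines the graph.

The elements of this computation have precedents. Completing the square is the
device of Bogomolny \cite{Bog} and of Modica and Mortola \cite{MM}. On the line,
the use of the maximum of the competitor as a parameter goes back to Sz.-Nagy's
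proof of the sharp Gagliardo--Nirenberg inequality \cite{Nagy}. Ordering the
vertices by the values of a function, and bounding the number of edges across
each level by the edge connectivity, is done for the spectral gap in
\cite[Section~2]{BKKM}; see also \cite{BL}. What we add is the observation that
these combine into an exact identity, which yields the whole theorem.

Section~\ref{sec:setting} fixes the notation and states the results, all of which
are due to \cite{AST}. The identity is derived in Section~\ref{sec:prelim}, and
the main theorem is proved in Section~\ref{sec:non}; these two sections use only
calculus in one variable. Section~\ref{sec:ex}, which the main theorem does not
need, treats the line with a pendant.

\section{Setting, notation and statements}\label{sec:setting}

Throughout, $\G$ is a connected graph with finitely many edges, loops and
multiple edges being allowed. Each edge is a compact interval of positive length
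or a half-line. A half-line ends at a \emph{vertex at infinity}, which has degree
one and is not a point of the metric space $\G$. The other vertices are called
\emph{finite}. We assume that there is at least one half-line.

The space $H^1(\G)$ consists of the continuous real functions on $\G$ that are
$H^1$ on every edge. They tend to zero along half-lines, and we give them the
value $0$ at the vertices at infinity. We write $H^1_\mu(\G)$ for the subset
defined by \eqref{mass}, and
\[
\EE(\G)=\inf\bigl\{E(u,\G):u\in H^1_\mu(\G)\bigr\}.
\]
Passing from $u$ to $|u|$ changes neither mass nor energy.

\begin{remark}[solitons]
For $M>0$ let
\[
\lambda_M=\frac2pM^{p-2},\qquad
f_M(t)=\Bigl(\lambda_Mt^2-\frac2p\,t^p\Bigr)^{1/2}\quad(0\le t\le M).
\]
Note that $f_M>0$ on $(0,M)$. The soliton of height $M$ is the even function
\[
S_M(x)=M\operatorname{sech}^{\frac2{p-2}}\Bigl(\frac{p-2}2\sqrt{\lambda_M}\,x\Bigr).
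\]
Differentiation gives
\begin{equation}\label{ode}
S_M'=-f_M(S_M)\ \text{ on }[0,\infty),\qquad
S_M''=\lambda_MS_M-S_M^{p-1}\ \text{ on }\R .
\end{equation}
By scaling, its mass is $m(M)=m(1)M^{(6-p)/2}$. Since $p<6$, exactly one height
$M_\mu$ gives mass $\mu$, and we set $\phi_\mu=S_{M_\mu}$. No variational
property of $\phi_\mu$ is assumed.
\end{remark}

The first statement holds for all the graphs under consideration.

\begin{theorem}[{\cite[Theorem 2.2]{AST}}]\label{thm:bounds}
$\frac12E(\phi_{2\mu},\R)\le\EE(\G)\le E(\phi_\mu,\R)$.
\end{theorem}

The lower bound is attained on the half-line, by the restriction of
$\phi_{2\mu}$. The topological condition of \cite{AST} is the following.
\begin{itemize}
\item[(H)] Whichever edge is deleted from $\G$, each connected component of the
remaining graph contains a vertex at infinity.
\end{itemize}
Declaring an interior point of an edge to be a new vertex affects neither (H) nor
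the minimization problem, and we shall do so freely.

\begin{example}\label{ex:tower}
Take finitely many positive numbers, possibly none, and for each such number $s$
glue together the points $s$ and $-s$ of $\R$. We call the resulting graph a
\emph{tower}; the line itself is one. Towers satisfy (H). Being even, $\phi_\mu$
defines a function on any tower, with unchanged mass and energy, which we call
the \emph{folded soliton}.
\end{example}

We can now state the main theorem.

\begin{theorem}[{\cite[Theorems 2.3 and 2.5]{AST}}]\label{thm:main}
Let $\G$ satisfy {\rm(H)}. Then $\EE(\G)=E(\phi_\mu,\R)$, and a ground state
exists if and only if $\G$ is isometric to a tower. Every ground state is, up to
sign and under a suitable such isometry, the folded soliton.
\end{theorem}

The case $\G=\R$ is the classical characterization of solitons, which is thus
proved along the way.

The last two statements concern the graph $\G_\ell$ formed by the real line and a
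pendant $[0,\ell]$, joined at their origins. It violates (H). We write functions
on $\G_\ell$ as $u=(v,\psi)$, where $v\in H^1(\R)$, $\psi\in H^1(0,\ell)$ and
$v(0)=\psi(0)$.

\begin{theorem}[{\cite[Theorem 2.6]{AST}}]\label{thm:exist}
For every $\ell>0$ one has $\EE(\G_\ell)<E(\phi_\mu,\R)$, and $\G_\ell$ has a
ground state.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.7]{AST}}]\label{thm:shape}
Let $\ell>0$. Up to sign, every ground state $(v,\psi)$ on $\G_\ell$ is positive,
$\psi$ is strictly increasing, and $v(x)=\phi_{\mu^*}(|x|+y)$ for some $y>0$ and
$\mu^*>\mu$. Moreover, $\EE(\G_\ell)$ is strictly decreasing in $\ell$.
\end{theorem}

\section{Some preliminary results}\label{sec:prelim}

We start with a function of one real variable,
\begin{equation}\label{defh}
h_\mu(M)=2\int_0^Mf_M(t)\dt-\frac\mu2\lambda_M
=c_pM^{\frac{p+2}2}-\frac\mu pM^{p-2},
\end{equation}
where $c_p=2\int_0^1f_1\dt>0$.

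\begin{lemma}\label{lem:h}
For every $M>0$ one has $h_\mu(M)\ge E(\phi_\mu,\R)$, with equality exactly when
$M=M_\mu$. Moreover,
\begin{equation}\label{level}
E(\phi_\mu,\R)=-\frac{6-p}{2(p+2)}\,\lambda_{M_\mu}\,\mu<0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=S_M$. By \eqref{ode},
$(SS')'=\frac{p+2}2|S'|^2-\frac{p-2}2\lambda_MS^2$. The substitution $t=S(x)$,
followed by an integration of this relation over $\R$, gives
\begin{equation}\label{kin}
2\int_0^Mf_M\dt=\int_\R|S'|^2\dx=\frac{p-2}{p+2}\,\lambda_M\,m(M).
\end{equation}
Differentiating the two powers in \eqref{defh}, we therefore get
\[
Mh_\mu'(M)=\frac{p-2}2\,\lambda_M\bigl(m(M)-\mu\bigr).
\]
As $m$ is strictly increasing, $M_\mu$ is the only minimum point. For $M=M_\mu$,
integrating $\frac1pS^p=\frac12\lambda_MS^2-\frac12|S'|^2$ shows that
$E(S,\R)=\int_\R|S'|^2\dx-\frac\mu2\lambda_M$. By \eqref{kin}, this equals
$h_\mu(M_\mu)$ and has the value in \eqref{level}.
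\end{proof}

Now let $u\in H^1_\mu(\G)$ be nonnegative. It attains its maximum $M>0$ at some
point $x_0$, which we declare to be a vertex. Let $a_e\ge b_e$ be the values of
$u$ at the ends of an edge $e$, and let the coordinate on $e$ run from the end
with value $a_e$ to the end with value $b_e$ (towards infinity on a half-line).
No monotonicity of $u$ inside the edges is assumed. For $0\le t<M$ put
\[
n(t)=\#\{e:\ b_e\le t<a_e\}.
\]
This is a right-continuous step function.

\begin{lemma}\label{lem:n}
One always has $n\ge1$. If $\G$ satisfies {\rm(H)}, then $n\ge2$.
\end{lemma}

\begin{proof}
The set $A$ of vertices where $u>t$ contains $x_0$ and no vertex at infinity, and
$n(t)$ is the number of edges joining $A$ to its complement. There is such an
edge because $\G$ is connected. If there were only one, deleting it would leave
the component of $x_0$ inside $A$, against (H).
\end{proof}

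\begin{proposition}\label{prop:id}
With the above notation,
\begin{equation}\label{id}
E(u,\G)=h_\mu(M)+\frac12\int_\G\bigl(u'+f_M(u)\bigr)^2\dx
+\int_0^M\bigl(n(t)-2\bigr)f_M(t)\dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=f_M$. Since $0\le f(u)\le\sqrt{\lambda_M}\,u$, we have $f(u)\in L^2(\G)$,
and
\begin{align*}
E(u,\G)+\frac\mu2\lambda_M
&=\frac12\int_\G\bigl(|u'|^2+f(u)^2\bigr)\dx\\
&=\frac12\int_\G\bigl(u'+f(u)\bigr)^2\dx-\int_\G f(u)u'\dx .
\end{align*}
By the fundamental theorem of calculus on each edge,
\[
-\int_\G f(u)u'\dx=\sum_e\int_{b_e}^{a_e}f(t)\dt=\int_0^Mn(t)f(t)\dt .
\]
Adding and subtracting $2\int_0^Mf\dt$ gives \eqref{id}.
\end{proof}

\section{Proof of the nonexistence theorem}\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For $u\ge0$ in $H^1_\mu(\G)$, identity \eqref{id}, the bound $n\ge1$ and
Lemma~\ref{lem:h} give
\begin{equation}\label{half}
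E(u,\G)\ge h_\mu(M)-\int_0^Mf_M\dt=\tfrac12h_{2\mu}(M)\ge\tfrac12E(\phi_{2\mu},\R).
\end{equation}
For the upper bound, approximate $\phi_\mu$ in $H^1(\R)$ by compactly supported
functions of mass $\mu$. Their energies tend to $E(\phi_\mu,\R)$, and each of
them can be placed on a half-line of $\G$ and extended by zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:h} and~\ref{lem:n}, the first term on the right of \eqref{id}
is at least $E(\phi_\mu,\R)$ and the other two are nonnegative. With
Theorem~\ref{thm:bounds}, this proves $\EE(\G)=E(\phi_\mu,\R)$. In particular,
the folded soliton is a ground state on any tower.

Conversely, let $u$ be the absolute value of a ground state. Each term in
\eqref{id} must take its least value, so
\begin{equation}\label{equality}
M=M_\mu,\qquad u'=-f_M(u)\ \text{ on every edge},\qquad n\equiv2 .
\end{equation}

\emph{The function.} By \eqref{equality}, $u$ is $C^1$ on each edge and
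$-\sqrt{\lambda_M}\,u\le u'\le0$. Hence on each closed edge $u$ is either
positive or identically zero. As $\G$ is connected, $u>0$ everywhere, and the
original ground state was $\pm u$.

Since $\phi_\mu$ decreases from $M$ to $0$ on $[0,\infty)$, we can write
$u=\phi_\mu(d)$ with $d:\G\to[0,\infty)$ continuous. Where $d>0$, \eqref{ode} and
\eqref{equality} give $\phi_\mu'(d)\,d'=-f_M(u)=\phi_\mu'(d)\ne0$, so $d'=1$.
Thus, along an edge, $d$ may stay at $0$ on an initial segment and afterwards
grows at unit speed. Because $n\equiv2$, all but finitely many positive values
are taken by $d$ exactly twice. Therefore
\[
\int_{\{d>0\}}u^2\dx=2\int_0^\infty\phi_\mu(s)^2\,ds=\mu .
\]
No mass is left for the initial segments, so they have length zero, and $d$ maps
every edge isometrically onto an interval.

\emph{The graph.} Let $0=s_0<\dots<s_k$ be the values of $d$ at the finite
vertices, and declare every point where $d$ takes one of these values to be a
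vertex. Then $\G$ consists of exactly two edges over each of the intervals
$[s_0,s_1],\dots,[s_k,\infty)$, and it remains to see how they are joined. By
(H), no finite vertex has degree one, since deleting its edge would isolate it.

At level $0$ there are two edge ends, which must therefore meet, at $x_0$. At a
level $s_j>0$ there are four, two incoming and two outgoing. They form either one
vertex, or two vertices of degree two. In the second case the incoming ends do
not meet each other, for then the edges below level $s_j$ would be disconnected
from those above it. In both cases, then, the two incoming edges can be continued
by the two outgoing ones.

The edges thus line up into two rays issuing from $x_0$, each parametrized by
$d$. The rays meet again precisely at the levels where the four ends form one
vertex. Identifying them with the two halves of $\R$, we see that $\G$ is a
tower, that $d=|x|$, and that $u$ is the folded soliton.
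\end{proof}

\section{Proof of the existence results}\label{sec:ex}

If a nonnegative $u\in H^1_\mu(\G_\ell)$ has a maximum point $x_0$ on the line,
each of the two sides of $x_0$ contributes an edge to $n(t)$. So $n\ge2$, and
\eqref{id} shows that
\begin{equation}\label{online}
u\text{ attains its maximum on the line}\quad\Longrightarrow\quad
E(u,\G_\ell)\ge E(\phi_\mu,\R).
\end{equation}
The next lemma is an explicit special case of the hybrid rearrangement of
\cite{AST}. We allow $\ell=0$, with $\G_0=\R$.

\begin{lemma}\label{lem:zip}
Let $\ell\ge0$, and let $u=(v,\psi)\in H^1_\mu(\G_\ell)$ with $v$ even and
strictly decreasing on $[0,\infty)$. Then
$\EE(\G_{\ell+2\delta})<E(u,\G_\ell)$ for every $\delta>0$.
\end{lemma}

\begin{proof}
On the line of $\G_{\ell+2\delta}$ take the function $v(|x|+\delta)$. On the
pendant take $v(\delta-x/2)$ for $x\le2\delta$ and $\psi(x-2\delta)$ for
$x>2\delta$. The result is continuous and has the same $L^2$ and $L^p$ norms as
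$u$. Its energy is $E(u,\G_\ell)-\frac34\int_0^\delta|v'|^2\dx$.
\end{proof}

In the compactness step we follow \cite[Section~3]{AST2} in using the
Brezis--Lieb lemma \cite{BrL}: if $u_k$ is bounded in $L^p$ and $u_k\to u$ almost
everywhere, then $\|u_k\|_p^p-\|u_k-u\|_p^p\to\|u\|_p^p$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Write $\EE=\EE(\G_\ell)$ and $E(\cdot)=E(\cdot,\G_\ell)$. Lemma~\ref{lem:zip},
applied to $\phi_\mu$ on $\G_0$, gives $\EE<E(\phi_\mu,\R)$.

Take a minimizing sequence $u_k\ge0$ with $E(u_k)<E(\phi_\mu,\R)$. By
\eqref{online}, the maximum $N_k$ of $u_k$ is attained on the pendant. By
\eqref{half}, $h_{2\mu}(N_k)<2E(\phi_\mu,\R)<0$. Since $h_{2\mu}$ tends to $0$ at
$0$ and to $+\infty$ at $+\infty$, the $N_k$ stay in a compact subset of
$(0,\infty)$. Also, $E(u_k)<0$ gives
$\|u_k'\|_2^2\le\frac2p\|u_k\|_p^p\le\lambda_{N_k}\mu$. A subsequence therefore
converges, weakly in $H^1$ and locally uniformly, to some $u$. As the pendant is
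compact, $u\not\equiv0$, so $u$ has mass $\theta\mu$ with $0<\theta\le1$.

If $w$ has mass $\tau\mu$ with $0<\tau\le1$, then
$\EE\le E(w/\sqrt\tau)\le E(w)/\tau$ because $p>2$. Thus, for $0\le\tau\le1$,
\begin{equation}\label{homog}
E(w)\ge\tau\EE,\qquad\text{with strict inequality if }0<\tau<1 .
\end{equation}
By weak convergence and the Brezis--Lieb lemma, the mass of $u_k-u$ tends to
$(1-\theta)\mu$ and $E(u_k)=E(u)+E(u_k-u)+o(1)$. Applying \eqref{homog} to
$u_k-u$, we obtain $E(u)\le\theta\EE$. Applying it to $u$, we conclude that
$\theta=1$ and $E(u)=\EE$.
\end{proof}

The shape of a ground state follows from the first integral of its equation. For
a complete phase-plane analysis on this graph, see \cite{ACT}.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $u=(v,\psi)$ be the absolute value of a ground state. For some Lagrange
multiplier $\lambda$,
\begin{equation}\label{EL}
\int_{\G_\ell}\bigl(u'\eta'+\lambda u\eta-u^{p-1}\eta\bigr)\dx=0
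\qquad\text{for all }\eta\in H^1(\G_\ell).
\end{equation}
Hence $u''=\lambda u-u^{p-1}$ on the edges, and the outgoing derivatives of $u$
add up to zero at every point. In particular $\psi'(\ell)=0$. At a zero of $u$
these derivatives would be nonnegative, hence all zero, and $u$ would vanish
nearby by uniqueness for the Cauchy problem. By connectedness $u>0$, so the
ground state was $\pm u$.

The quantity $|u'|^2-\lambda u^2+\frac2pu^p$ is constant on each edge. Call $K$
its value on the pendant; on the half-lines it vanishes, being integrable. It
follows that $\lambda=\lambda_N$ for some $N\ge a:=v(0)$, and that each outgoing
derivative of $v$ at $0$ is $\pm f_N(a)$. By uniqueness and \eqref{ode}, on each
half-line $v=S_N(|x|\pm y)$, where $y\ge0$ is given by $S_N(y)=a$. Note also that
$K=\psi'(0)^2-f_N(a)^2$.

Suppose that the two outgoing derivatives of $v$ cancel. Then $v$ is a translate
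of $S_N$ and $\psi'(0)=0$. So $K\le0$, whence $\frac2p\psi^p\le\lambda_N\psi^2$,
that is, $\psi\le N=\max v$. This contradicts \eqref{online} and
Theorem~\ref{thm:exist}.

The two derivatives are therefore equal and nonzero, so that $y>0$ and
$K=3f_N(a)^2>0$. At a zero of $\psi'$ we then have
$\psi^p>\frac2p\psi^p>\lambda\psi^2$, and so $\psi''<0$. Thus $\psi'$ has at most
one zero, which is $\ell$, and $\psi'>0$ on $[0,\ell)$. The outgoing derivatives
of $v$ are then negative, and $v=S_N(|x|+y)=\phi_{\mu^*}(|x|+y)$ with
$\mu^*=m(N)$.

To compare $\mu^*$ with $\mu$, take $\eta=u$ in \eqref{EL}, and integrate the
constant quantity over $\G_\ell$:
\[
\|u'\|_2^2+\lambda\mu=\|u\|_p^p,\qquad
\|u'\|_2^2-\lambda\mu+\frac2p\|u\|_p^p=K\ell>0 .
\]
These give $\|u\|_p^p>\frac{2p}{p+2}\lambda\mu$, and hence
\[
E(\phi_\mu,\R)>E(u,\G_\ell)=\frac{p-2}{2p}\|u\|_p^p-\frac{\lambda\mu}2
>-\frac{6-p}{2(p+2)}\,\lambda_N\,\mu .
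\]
By \eqref{level}, $N>M_\mu$, which means $\mu^*>\mu$. Finally,
Lemma~\ref{lem:zip} applies to $u$ and gives
$\EE(\G_{\ell+2\delta})<\EE(\G_\ell)$ for every $\delta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} R. Adami, E. Serra, P. Tilli, \emph{NLS ground states on graphs},
Calc. Var. Partial Differential Equations 54 (2015), 743--761; arXiv:1406.4036.

\bibitem{AST2} R. Adami, E. Serra, P. Tilli, \emph{Threshold phenomena and
existence results for NLS ground states on metric graphs}, J. Funct. Anal. 271
(2016), 201--223; arXiv:1505.03714.

\bibitem{survey} R. Adami, E. Serra, P. Tilli, \emph{Nonlinear dynamics on
branched structures and networks}, arXiv:1705.00529.

\bibitem{ACT} F. Agostinho, S. Correia, H. Tavares, \emph{Classification and
stability of positive solutions to the NLS equation on the $\mathcal T$-metric
graph}, arXiv:2306.13521.

\bibitem{BL} R. Band, G. L\'evy, \emph{Quantum graphs which optimize the spectral
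gap}, Ann. Henri Poincar\'e 18 (2017), 3269--3323; arXiv:1608.00520.

\bibitem{BKKM} G. Berkolaiko, J. B. Kennedy, P. Kurasov, D. Mugnolo, \emph{Edge
connectivity and the spectral gap of combinatorial and quantum graphs},
J. Phys. A 50 (2017), 365201; arXiv:1702.05264.

\bibitem{Bog} E. B. Bogomolny, \emph{The stability of classical solutions},
Sov. J. Nucl. Phys. 24 (1976), 449--454.

\bibitem{BrL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence
of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983),
486--490.

\bibitem{CN} M. Caliaro, D. Noja, \emph{Confinement and orbital stability of
solitons of the NLS equation on metric graphs}, arXiv:2603.09775.

\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, \emph{On the notion
of ground state for nonlinear Schr\"odinger equations on metric graphs},
arXiv:2301.08001.

\bibitem{F} L. Friedlander, \emph{Extremal properties of eigenvalues for a metric
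graph}, Ann. Inst. Fourier 55 (2005), 199--211.

\bibitem{MM} L. Modica, S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza},
Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem{Nagy} B. v. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer
Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\end{thebibliography}

\end{document}
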